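# A Short Proof of the Market Maker Equivalence Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Chen and Pennock's theorem that a market maker with hyperbolic absolute risk aversion (HARA) is equivalent to a weighted pseudospherical scoring rule market maker. We describe the market maker's position by his vector of marginal utilities, measured relative to his marginal utility at the certainty equivalent. Prices fix the direction of this vector, and constant expected utility says that its power mean is 1. It is therefore the normalized vector that appears in the definition of the score. The proof uses no Lagrange multiplier, Hölder inequality or convex duality. One argument covers every nonlinear HARA utility, including the logarithmic and exponential ones.

## 1 Introduction

A *prediction market* obtains a forecast from the prices of bets on an uncertain event. An *automated market maker* keeps such a market liquid by taking the other side of each bet. Hanson [2003] builds a market maker from a scoring rule. Chen and Pennock [2007] build one from a utility function, by quoting risk-neutral probabilities as prices. Their *Market Maker Equivalence Theorem* (their Theorem 3) identifies the HARA market makers with the weighted pseudospherical ones.

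Earlier work approaches this correspondence through optimization. Jose et al. [2008] obtain the weighted pseudospherical rules from the optimal bets of a HARA agent. Building on that work, Chen and Pennock base their theorem on the trader's problem of maximizing expected profit while the market maker's expected utility stays fixed. Their proof is in a separate appendix that we have not seen, so our comparison is with the route their text sets up.

To solve the trader's problem directly, one introduces a multiplier, eliminates it using the constraint, checks optimality and simplifies the result to a score. Logarithmic and exponential utility then need limits or separate calculations. One can instead use Hölder's inequality, the usual tool for pseudospherical rules. This takes the direct inequality, the reverse inequality and two limiting forms, each with its equality case. General duality theorems also attach a scoring rule to a market maker [Chen and Vaughan, 2010, Abernethy et al., 2013, Yu et al., 2022, Frongillo et al., 2023]. Identifying that rule requires computing a convex conjugate, which is again the trader's problem.

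We identify the score without solving an optimization problem. Sections 2 and 3 define the two mechanisms. In Section 4, a change of variable shows that the market maker's wealth at prices $\vec r$ is exactly minus the score of $\vec r$. The trader's optimum and the strict properness of the score then follow from one tangent-line inequality. Section 5, which is independent of the main proof, gives a brief proof of Chen and Pennock's bounded-loss criterion. We conclude in Section 6.

The ingredients are classical. Inverting marginal utility and checking optimality by a tangent line is standard in portfolio theory [Karatzas et al., 1987, Cox and Huang, 1989]. We use the transform of Box and Cox [1964], and Jose et al. [2008] already work with a normalized form of HARA utility. The simplification here comes from normalizing at the certainty equivalent, which turns the utility constraint into the normalization already present in the score. No outside result is used in the proofs.

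## 2 Background

Consider an event with $N\ge 2$ possible outcomes. A *scoring rule* pays $s_i(\vec r)$ for a reported probability vector $\vec r$ when outcome $i$ occurs. It is *strictly proper* if a forecaster's true belief is the unique report that maximizes his expected score.

A *market scoring rule* (MSR) market maker posts a current report, which any trader may replace. If outcome $i$ occurs, a trader who replaced $\vec r$ by $\vec r\,'$ receives

$$s_i(\vec r\,')-s_i(\vec r). \tag{1}$$

Adding a constant to $s_i$ does not affect the market.

## 3 Utility-Based Market Makers

A *utility-based market maker* has a continuous, strictly increasing utility function $u$ on an interval, and a probability vector $\vec\pi$ with positive entries. Let $m_i$ be his wealth in outcome $i$. Security $i$ pays one dollar in that outcome, and he prices it at

$$p_i=\frac{\pi_i u'(m_i)}{Z},\qquad Z=\sum_j\pi_j u'(m_j). \tag{2}$$

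We say that $\vec m$ *has prices* if these derivatives exist and $0<Z<\infty$. As the vector $\vec q$ of shares sold changes, his wealth changes by

$$\dot m_j=\sum_i p_i\dot q_i-\dot q_j. \tag{3}$$

Paths are assumed to be continuous, and differentiable at all but finitely many times. The following is Chen and Pennock's Lemma 1, together with its converse.

**Lemma 1.** *A path of wealth vectors that have prices arises from trading if and only if $\sum_j\pi_ju(m_j)$ is constant along it.*

*Proof.* The time derivative of this sum is $Z\sum_jp_j\dot m_j$. Under (3) it vanishes, because the prices sum to 1. Conversely, if it vanishes, then $\dot{\vec q}=-\dot{\vec m}$ satisfies (3). ∎

The market opens at any wealth vector $\vec m^0$ that has prices. Let $k$ be its expected utility. A *state* is a wealth vector that has prices and satisfies

$$\sum_j\pi_ju(m_j)=k. \tag{4}$$

## 4 Equivalence of MSR and Utility-Based Market Makers

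### 4.1 HARA Utilities

Up to a positive affine transformation, which changes nothing above, the nonlinear HARA utilities are

$$u(m)=\begin{cases}\dfrac{\gamma}{1-\gamma}\left(M+\dfrac{\alpha}{\gamma}m\right)^{1-\gamma}, & \gamma\in\mathbb R\setminus\{0,1\},\\[2mm] \log(M+\alpha m), & \gamma=1,\\[1mm] -e^{-\alpha m}, & \gamma=\pm\infty,\end{cases} \tag{5}$$

where $\alpha>0$ and $M\in\mathbb R$. For finite $\gamma$ the domain is $M+\alpha m/\gamma\ge0$, with strict inequality when $\gamma\ge1$, and $u'(m)=\alpha(M+\alpha m/\gamma)^{-\gamma}$. All these functions are strictly concave.

Put $\beta=1-1/\gamma$, with $\beta=1$ when $\gamma=\pm\infty$. The finite values of $u'$ are each taken once, and they form the set

$$Y=(0,\infty)\ \text{ if }\beta\le1,\qquad Y=[0,\infty)\ \text{ if }\beta>1.$$

The *certainty equivalent* is $c=u^{-1}(k)$. Since $\vec m^0$ has prices, its entries are not all at the endpoint of the domain, if there is one. Thus $c$ is an interior point.

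### 4.2 Weighted Pseudospherical Scoring Rules

For real $t$, define the Box–Cox transform

$$L_t(y)=\int_1^y z^{t-1}\,dz,$$

which is $(y^t-1)/t$ for $t\neq0$ and $\log y$ for $t=0$. For $\vec y\in Y^N$, write $\langle\vec y\rangle=(\sum_j\pi_jy_j^\beta)^{1/\beta}$ for the weighted power mean, which is $\prod_jy_j^{\pi_j}$ when $\beta=0$. These definitions give

$$\langle\lambda\vec y\rangle=\lambda\langle\vec y\rangle\quad(\lambda>0),\qquad\qquad \langle\vec y\rangle=1\iff\sum_j\pi_jL_\beta(y_j)=0. \tag{6}$$

The *$\vec\pi$-weighted pseudospherical scoring rule* of Jose et al. [2008], with constants $a_i$ and $b>0$, is

$$s_i(\vec r)=a_i+b\,L_{\beta-1}\!\left(\frac{r_i/\pi_i}{\langle\vec r/\vec\pi\rangle}\right), \tag{7}$$

where $\vec r/\vec\pi$ is the entrywise quotient. This is equation (7) of Chen and Pennock, and it includes their limiting cases $\beta=1$ and $\beta=0$. A *report* is a probability vector with entries in $Y$. These are exactly the vectors at which (7) is defined and finite. By (2), the prices at any state form a report.

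### 4.3 The Equivalence Theorem

A risk-neutral trader with belief $\vec r$ gains what the market maker loses, so his problem is

$$\max_{\vec m}\ -\sum_i r_im_i\qquad\text{subject to (4)}. \tag{8}$$

**Theorem 2** (Market Maker Equivalence Theorem). *Let $u$ be a HARA utility with $\gamma\neq0$. Let $\vec s$ be the scoring rule (7) with*

$$\beta=1-\frac1\gamma,\qquad b=-\frac{u'(c)}{u''(c)},\qquad a_i=-c.$$

*For every report $\vec r$:*

*(a) there is exactly one state with prices $\vec r$, namely $-\vec s(\vec r)$;*

*(b) this state is the unique solution of (8).*

*Hence the utility-based market maker and the MSR market maker with rule $\vec s$, opened at the same prices, offer the same trades and make the same payments in every outcome.*

*Proof.* (a) Label each wealth level $m$ of finite marginal utility by

$$y=\frac{u'(m)}{u'(c)}=\left(1+\frac{m-c}{\gamma b}\right)^{-\gamma}\in Y,$$

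where the last expression is $e^{-(m-c)/b}$ when $\gamma=\pm\infty$. Solving for $m$ gives

$$m=c-b\,L_{\beta-1}(y). \tag{9}$$

Then $du=u'(c)\,y\,dm=-b\,u'(c)\,y^{\beta-1}dy$. Integrating from $y=1$, where $u=k$, gives

$$u(m)=k-b\,u'(c)\,L_\beta(y). \tag{10}$$

Now label each entry of a wealth vector in this way. By (2), the prices are $\vec r$ exactly when $\vec y$ is a positive multiple of $\vec r/\vec\pi$. By (10) and (6), the expected utility is $k$ exactly when $\langle\vec y\rangle=1$. Both hold exactly when

$$\vec y=\frac{\vec r/\vec\pi}{\langle\vec r/\vec\pi\rangle},$$

and then (9) reads $\vec m=-\vec s(\vec r)$.

(b) Let $\vec m^*=-\vec s(\vec r)$, and let $\vec m\ne\vec m^*$ satisfy (4). By strict concavity,

$$0=\sum_i\pi_i\big(u(m_i)-u(m_i^*)\big)<\sum_i\pi_iu'(m_i^*)(m_i-m_i^*)=Z\sum_ir_i(m_i-m_i^*),$$

where $Z>0$ is evaluated at $\vec m^*$. So $\vec m$ is strictly worse for the trader.

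Finally, by Lemma 1 trading stays among the states, and a trader can move the prices from any report $\vec r$ to any other report $\vec r\,'$ along the path $-\vec s\big((1-t)\vec r+t\vec r\,'\big)$. His profit is the fall in the market maker's wealth, which by (a) is (1). ∎

By (a), distinct reports give distinct states, so (b) also proves that (7) is strictly proper. Every rule (7) arises in the theorem, up to the irrelevant constants $a_i$: take $\gamma=1/(1-\beta)$, $M=1$, $\alpha=1/b$ and $k=u(0)$. Setting $\beta=1$ and $\beta=0$ gives the two special cases highlighted by Chen and Pennock.

**Corollary 3.** *Up to additive constants, the utility $-e^{-\alpha m}$ corresponds to the scoring rule $s_i(\vec r)=\frac1\alpha\log\frac{r_i}{\pi_i}$. The utility $\log(M+\alpha m)$ corresponds to*

$$s_i(\vec r)=-\left(\frac M\alpha+c\right)\frac{\pi_i}{r_i}\prod_j\left(\frac{r_j}{\pi_j}\right)^{\pi_j}.$$

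### 4.4 Boundary Cases

Theorem 2 matches the full menus of available payoffs. It therefore applies to traders with any preferences, including those whose beliefs assign probability zero to some outcomes.

Only when $0<\gamma<1$ does (4) have solutions that are not states. These have an entry at the endpoint of the domain, where $u'=\infty$ and (2) is undefined. Each such $\vec m$ is the limit, as $\epsilon\downarrow0$, of the states defined by

$$u(m_i^\epsilon)=(1-\epsilon)u(m_i)+\epsilon k.$$

The solution set of (4) is closed in this case, so it is exactly the closure of the set of vectors $-\vec s(\vec r)$. The two mechanisms therefore still agree if limiting trades are allowed in both.

## 5 Loss of Market Makers

Following Chen and Pennock, say that the loss is *bounded at level $k$* if the entries of the solutions of (4) are bounded below. Their criterion for this (their Theorem 2) also has a brief proof, in which each wealth level is labeled by its utility.

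**Theorem 4.** *Let $u$ be continuous and strictly increasing on an interval. The loss is bounded at every feasible level if and only if the domain of $u$ is bounded below, or its range is bounded above and unbounded below.*

*Proof.* We may assume that the domain is unbounded below. The range $R$, which is also the set of feasible levels, is an interval with endpoints $A<B$. Moreover, $m\to-\infty$ exactly when $u(m)\to A$.

A value $v\in R$ occurs as $u(m_i)$ in a solution of (4) exactly when $k=\pi_iv+(1-\pi_i)w$ for some $w\in R$. The infimum of these values is

$$\max\left\{A,\ \frac{k-(1-\pi_i)B}{\pi_i}\right\}.$$

So the loss is bounded exactly when the second term exceeds $A$ for every $i$. This never holds if $B=\infty$. It always holds if $B$ is finite and $A=-\infty$. If both are finite, it fails for $k$ close to $A$. ∎

## 6 Conclusion

As functions of relative marginal utility, a HARA agent's wealth and utility are Box–Cox transforms of orders $\beta-1$ and $\beta$. The first is the transform in the pseudospherical score, and the second supplies the score's normalization. These two identities give the Market Maker Equivalence Theorem for every $\gamma\ne0$ and every opening position, with the scale of the score equal to the market maker's risk tolerance at his certainty equivalent.
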